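\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Su}{\operatorname{SU}}
\newcommand{\So}{\operatorname{SO}}
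\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Birational classification of Hamiltonian actions]
{Birational classification of Hamiltonian actions of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact Hamiltonian spaces of an arbitrary compact connected Lie
group up to equivariant birational equivalence of symplectic orbifolds.
Every class is induced from a unique cuspidal class of a unique standard
Levi subgroup, and cuspidal classes are classified by their resolved zero
fibers. In complexity at most one we list all classes and show that each
contains a smooth projective variety. This fails in complexity two.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group. By a \textbf{Hamiltonian
$G$-space}, or simply a space, we mean a compact connected effective
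symplectic orbifold $(M,\omega)$ with a $G$ action and an equivariant map
$\Phi\colon M\to\fg^*$ satisfying $\iota(\xi_M)\omega=-d\la\Phi,\xi\ra$.
The action need not be effective. If the generic reduced space has
dimension $2c$, then $M$ has \textbf{complexity} $c$. Spaces of complexity
zero are called \textbf{multiplicity free}.

Multiplicity free manifolds were classified up to isomorphism by Delzant
\cite{D} for tori, and by Knop \cite{Kn}, using a theorem of Losev
\cite{Lo}, for all $G$. Iglesias \cite{Ig} had treated $\So(3)$ in
dimension four. In complexity one there are the classifications of Karshon
\cite{Ka} and Karshon and Tolman \cite{KT} for tori, and that of Chiang
\cite{C} for $\Su(2)$ and $\So(3)$ in dimension six. These results resemble
the theory of algebraic group actions. However, Tolman \cite{To} and
Woodward \cite{W2} found manifolds of complexity one and zero with no
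invariant K\"ahler structure; see \cite{CPV} for a criterion in complexity
zero.

Two questions arise. What can be said for all groups and all complexities?
And how far from algebraic can a space of low complexity be? We address
both up to birational equivalence, a notion that goes back to Guillemin
and Sternberg \cite{GS2}.

A \textbf{cobordism} is a Hamiltonian $G\times S^1$-space $(W,\Phi,h)$ on
which $S^1$ acts effectively. For each regular value $a\in h(W)$, the
quotient $W_a=h^{-1}(a)/S^1$ is a Hamiltonian $G$-space. Two such quotients
of the same $W$ are \textbf{cobordant}. Two spaces are \textbf{birational},
written $M\sim M'$, if they are joined by a finite chain of cobordisms.
Geometrically, $W_a$ changes with $a$ by deformations and by weighted
blow-ups and blow-downs \cite{GS2,Go}.

The invariants are as follows.

Let $\Pi$ be the set of simple roots. Each $I\subset\Pi$ determines a Levi
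subgroup $L_I\subset G$. A Hamiltonian $L_I$-space $Y$ has an
\textbf{induced space} $\Ind_IY=G\times_{L_I}Y$; see
Section~\ref{S:cross}. A space is \textbf{cuspidal} if the moment image of
every space birational to it contains a point fixed by the coadjoint
action.

\begin{theorema}
Every Hamiltonian $G$-space is birational to $\Ind_IY$ for a subset
$I\subset\Pi$ and a cuspidal Hamiltonian $L_I$-space $Y$. The subset $I$
and the birational class of $Y$ are unique, and together they form a
complete birational invariant.
\end{theorema}

A \textbf{core} is a compact connected effective $G$-orbifold $Z$, all of
whose orbits have the same dimension, with an invariant closed two-form
whose kernel at each point is the tangent space to the orbit. Its
\textbf{base} $B=Z/G$ is a symplectic orbifold. If $H$ is the principal
stabilizer, then $Z$ is a $G/H$ bundle over $B$ with structure group
$N=N_G(H)/H$. A core is the zero fiber of a space $\ov Z$, its
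\textbf{completion}, which is built from the cotangent bundles of the
orbits.

A cobordism of cores is a core $Y$ with an effective circle action that
commutes with $G$ and has an invariant Hamiltonian $h$. Its regular
quotients $Y_a=h^{-1}(a)/S^1$ are cores, and chains of such cobordisms
define \textbf{equivalence} of cores. A core is \textbf{reducible} if it
maps equivariantly to a coadjoint orbit of positive dimension. An
equivalence class is \textbf{irreducible} if it contains no reducible core.

\begin{theoremb}
The map $Z\mapsto\ov Z$ induces a bijection from the irreducible classes of
cores to the birational classes of cuspidal Hamiltonian $G$-spaces.
\end{theoremb}

Every birational class thus has a Levi subgroup $L=L_I$ and a class of
$L$-cores. We show that $\dim B$ and the conjugacy class of $H\subset L$
are invariants. Let $\fc_H$ be the centralizer of $H$ in $[\fl,\fl]$, and
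let $\Gamma_H=\pi_0(N_L(H)/H)$. When $\fc_H$ is abelian, $\Gamma_H$ acts on
it. Let $c(L/H)$ be the complexity of $T^*(L/H)$. The complexity of the
class is
\begin{equation}\label{E:complexity}
c(L/H)+\tfrac12\dim B.
\end{equation}

\begin{theoremc}
The birational classes of Hamiltonian $G$-spaces with $\dim B\le2$
correspond bijectively to the following data. Here $I\subset\Pi$, and $H$
is a closed subgroup of $L_I$, taken up to conjugacy in $L_I$.
\begin{itemize}
\item For $\dim B=0$: pairs $(I,H)$ with $\fc_H=0$.
\item For $\dim B=2$: triples $(I,H,\Sigma)$ with $\fc_H$ abelian. Here
$\Sigma$ is a closed oriented surface with a generically free, orientation
preserving action of $\Gamma_H$, taken up to equivariant oriented
homeomorphism. The quotient $\Sigma/\Gamma_H$ is connected, and the
stabilizer of a component of $\Sigma$ fixes no nonzero vector of $\fc_H$.
\end{itemize}
Each of these classes contains a smooth projective variety with an
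algebraic action of $G_\C$ and an invariant K\"ahler form.
\end{theoremc}

Recall that $c(L/H)=0$ exactly when $(L,H)$ is a Gelfand pair \cite{GS1}.
By \eqref{E:complexity}, Theorem C has the following consequence.

\begin{corollary}\label{C:low}
Every Hamiltonian $G$-space of complexity at most one is birational to a
smooth projective $G_\C$-variety. The birational classes of multiplicity
free spaces correspond bijectively to the Gelfand pairs $(L_I,H)$ in which
$H$, taken up to conjugacy, lies in no proper Levi subgroup of $L_I$.
\end{corollary}

For Chiang's manifolds the list is written out in Corollary~\ref{C:six}.
There $\Sigma$ includes, as a special case, the double cover defined by the
Stiefel--Whitney class of \cite{C}. The same double cover shows that the
bound on the complexity is sharp.

\begin{theoremd}
There is an eight dimensional Hamiltonian $\So(3)$-manifold of complexity
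two that is not birational to any space with an invariant K\"ahler
structure, although its reduced spaces at small nonzero values are sphere
bundles over a torus.
\end{theoremd}

\begin{remark}
Our equivalence allows orbifolds. We make no claim about the relation
defined by semi-free cobordisms of manifolds, as in \cite{HLR}. For
$\dim B\ge4$, Theorem B reduces the problem to one about bundles over
symplectic orbifolds and does not give a list. That problem contains the
birational classification of all symplectic orbifolds.
\end{remark}

The tools are the cuts of Lerman \cite{Le} and Woodward \cite{W1} (see also
\cite{Me,MT}), and Kirwan's partial desingularization \cite{Ki2} in the
symplectic form of Meinrenken and Sjamaar \cite{MS}. Theorem A is modeled
on Harish-Chandra's cuspidal support and on the anisotropic kernel of Tits
\cite{Ti}. Parabolic induction and cuspidality also appear, in a different
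sense, in Luna's theory of spherical varieties \cite{Lu}.

Sections~\ref{S:cut} and~\ref{S:cross} prove Theorem A, and
Sections~\ref{S:core}--\ref{S:cusp} prove Theorem B.
Sections~\ref{S:surf} and~\ref{S:proj} prove Theorem C.
Section~\ref{S:high} contains Theorem D and a cohomological criterion for
cuspidality.

\section{Cutting}\label{S:cut}

We identify $\fg^*$ with $\fg$ by an invariant inner product. Let $G'$ be
the commutator subgroup and $\fz$ the center of $\fg$. Write
$\Phi=\Phi'+\nu$ according to $\fg=\fg'\oplus\fz$. Let $\ft_+$ be the
closed Weyl chamber, let $\Phi_+(x)\in\ft_+$ be the conjugate of $\Phi(x)$,
and put $\Delta(M)=\Phi_+(M)$.

We use the following standard results, which hold for orbifolds
\cite{SL,LMTW,MS,Ki1}.
\begin{itemize}
\item $\Delta(M)$ is a convex polytope, and the fibers of $\Phi$ are
connected.
\item The local normal form holds. On the zero fiber, the dimension of the
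stabilizer takes its minimum on an open dense subset.
\item (Constant rank theorem.) A neighborhood of an invariant suborbifold
on which $\omega$ has constant rank is determined equivariantly by the
suborbifold, the restricted form and the symplectic normal bundle.
\item In a cobordism, a local maximum of $h$ is global. For regular $a$,
the map $H^2_{G\times S^1}(W;\R)\to H^2_G(W_a;\R)$ is onto, and
$b_1(W_a)=b_1(W)$.
\end{itemize}

Choose closed equivariant representatives of the classes in $H^2_G(M;\R)$,
depending linearly on the class. Adding them to $(\omega,\Phi)$ gives a
space $M^c$ for each $c$ in a small ball about the class of
$(\omega,\Phi)$. By Moser's theorem, every equivariant symplectic form of
class $c$ that is close to $(\omega,\Phi)$ is isomorphic to that of $M^c$.

\begin{lemma}\label{L:deform}
Let $e$ be the Euler class of an equivariant circle orbibundle over $M$.
If $c$ and $c+te$ lie in the ball, then $M^c$ and $M^{c+te}$ are cobordant.
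Consequently a deformation of $(\omega,\Phi)$, such as a translation of
$\Phi$ by an element of $\fz$, preserves the birational class.
\end{lemma}

\begin{proof}
On the bundle $A$, choose an invariant connection $\theta$ whose
equivariant curvature is the chosen representative of $e$. Add $d(h\theta)$
to the pullback of the form of $M^c$ to $A\times\R$. The result is
symplectic for $h$ in an open interval containing $0$ and $t$. Cutting near
both ends gives the cobordism. The last statement follows because Euler
classes span $H^2_G(M;\R)$.
\end{proof}

Suppose that a circle acts on an invariant open set $U\subset M$, commutes
with $G$, and has an invariant Hamiltonian $f$. Let $c$ be a regular value
such that $\{f\le c+\ep\}$ is compact for some $\ep>0$ and
$\{f<c\}\ne M$. The \textbf{local cut} is obtained by removing $\{f<c\}$
and dividing $\{f=c\}$ by the circle.

\begin{lemma}\label{L:local}
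A local cut of $M$ is cobordant to $M$.
\end{lemma}

\begin{proof}
We may assume that $c+\ep$ is regular. Rotate a sphere with Hamiltonian
$h\colon S^2\to[-\ep,R]$, where $R$ is large. Let $W$ be the local cut of
$M\times S^2$ that removes $\{f+h<c\}$. It is connected, since each point
can be moved to $\{h=R\}$. Its quotient at $0$ is the given cut, and its
quotients near $R$ are $M$.
\end{proof}

Let $v_1,\dots,v_r\in\fg'$ be integral vectors that are positive multiples
of the fundamental coweights. Let $v_{r+1},\dots,v_s$ consist of an
integral basis of $\fz$ and its negative. A \textbf{box} is a compact
polytope with nonempty interior of the form
\[
P=\{\xi\in\ft_+ : \la\xi,v_j\ra\le c_j\text{ for all }j\},
\]
where $c_j=\la\xi_0,v_j\ra$ for $j\le r$, with $\xi_0$ in the open chamber.
Let $P^\circ$ be the subset of $\ft_+$ where all these inequalities are
strict.

For $j\le r$, a point of the $j$th facet is, modulo $\fz$, of the form
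$\xi_0-\sum_{i\ne j}t_i\alpha_i$ with $t_i\ge0$. It therefore pairs
positively with $\alpha_j$. By the cross-section theorem,
$f_j=\la\Phi_+,v_j\ra$ is smooth near the preimage of this facet and
generates a circle action that commutes with $G$. These circles commute
with each other and with the central ones.

Cutting by all of them gives Woodward's cut $M_P$ \cite{W1,Me}. It is
defined for almost all $P$ with $P^\circ\cap\Delta(M)\ne\emptyset$. Its
polytope is $\Delta(M)\cap P$, and it agrees with $M$ over $P^\circ$. The
construction uses only the part of $M$ over a neighborhood of $P$. We
always choose boxes that satisfy the finitely many transversality
conditions at hand, which is possible by Sard's theorem.

\begin{lemma}\label{L:box}
We have $M_P\sim M$.
\end{lemma}

\begin{proof}
Choose $\xi_1$ in the open chamber so that the numbers
$m_j=\la\xi_1,v_j\ra$, $j\le r$, are integers. Put $m_j=1$ for $j>r$. For
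$h\ge-\ep$ the constants $c_j+m_jh$ define a box. Hence we may cut
$M\times S^2$ by the inequalities $f_j-m_jh\le c_j$. As in
Lemma~\ref{L:local}, the result is a cobordism from $M_P$ to $M$.
\end{proof}

Given $\xi\in\ft_+$, let $P_\ep(\xi)$ be the box with constants
$\la\xi,v_j\ra+\ep m_j$, perturbed slightly if necessary. Then
$\xi\in P_\ep(\xi)^\circ$. If $\xi\in P^\circ$, then
$P_\ep(\xi)\subset P^\circ$ for small $\ep$. As $\ep\to0$ these boxes
shrink to
\begin{equation}\label{E:shrink}
\ft_+\cap\Bigl(\xi-\sum_{\alpha\in\Pi}\R_{\ge0}\,\alpha\Bigr).
\end{equation}
If $\xi\in\fz$, this set is $\{\xi\}$.

\section{Induction and cross-sections}\label{S:cross}

For $I\subset\Pi$, put
\[
C_I=\{\xi\in\ft_+:\la\xi,\alpha\ra>0\text{ for all }\alpha\in\Pi
\smallsetminus I\}.
\]
This set is convex, and it is open in the Weyl chamber of $L_I$. The
cross-section $M_I=\Phi^{-1}(L_I\cdot C_I)$ is a Hamiltonian
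$L_I$-orbifold, and $\Phi_+^{-1}(C_I)=G\times_{L_I}M_I$. Conversely, a
Hamiltonian $L_I$-space with polytope in $C_I$ is the cross-section of a
unique Hamiltonian $G$-space with the same polytope.

For an arbitrary $L_I$-space $Y$, we first move its polytope into $C_I$ by
a central translation, and we call the resulting $G$-space $\Ind_IY$.
Induction takes deformations to deformations and cobordisms to cobordisms.
It is therefore well defined on birational classes. It is also transitive
for nested Levi subgroups.

The next proposition provides a left inverse.

\begin{proposition}\label{P:res}
Suppose that $\Delta(M)$ meets $C_I$. Let $P\subset C_I$ be a box for $L_I$
such that $P^\circ$ meets $\Delta(M)$. The birational class $\Res_IM$ of
$(M_I)_P$ is independent of $P$. If $M'\sim M$, then $\Delta(M')$ meets
$C_I$ and $\Res_IM'=\Res_IM$.
\end{proposition}

\begin{proof}
Let $\xi\in\Delta(M)\cap C_I$. Subtracting roots of $I$ does not decrease
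the pairing with any other simple root. By \eqref{E:shrink} for $L_I$, the
boxes $P_\ep(\xi)$ lie in $C_I$ for small $\ep$. In particular suitable
boxes exist.

If $\xi\in P_1^\circ\cap P_2^\circ$, the two cuts have the same further cut
by $P_\ep(\xi)$, so they are birational by Lemma~\ref{L:box}. Thus each
$\xi$ determines a class. This class is locally constant on the convex set
$\Delta(M)\cap C_I$, and hence constant.

Now let $M=W_a$ for a cobordism $W$. Denote by $\Delta_t$ the slice of
$\Delta(W)$ at $h=t$. Since $\Delta_a$ meets $C_I$, convexity shows that
$\Delta_c$ does so for every $c$ in the interior of $h(W)$. Fix such a $c$,
and a box $P\subset C_I$ such that $P^\circ$ meets $\Delta_c$. Then
$P^\circ$ meets $\Delta_t$ for all $t$ near $c$.

Given two regular values $t,t'$ near $c$, perturb $P$ so that they are
regular on $(W_I)_P$; no cut is made in the $h$ direction. This space is a
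cobordism between representatives of $\Res_IW_t$ and $\Res_IW_{t'}$. So the
class does not change near any interior value, critical or not.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove existence by induction on $|\Pi|$. If $M$ is cuspidal, take
$I=\Pi$. Otherwise we may assume that $\Delta(M)\cap\fz=\emptyset$. Choose
$\xi\in\Delta(M)$ minimizing $\la\xi,v_1+\dots+v_r\ra$. The set $I$ of
simple roots orthogonal to $\xi$ is a proper subset of $\Pi$.

By \eqref{E:shrink} and minimality, $\Delta(M)\cap P_\ep(\xi)$ shrinks to
$\{\xi\}$. It therefore lies in $C_I$ for small $\ep$. By
Lemma~\ref{L:box}, $M$ is birational to a space induced from $L_I$, and the
inductive hypothesis applies.

For uniqueness, suppose that $\Ind_IY\sim\Ind_JY'$ with $Y$ and $Y'$
cuspidal. By Lemma~\ref{L:box}, $\Res_I\Ind_IY$ is the class of $Y$.
Computing this class from $\Ind_JY'$ gives a space birational to $Y$ whose
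polytope lies in $C_J$. A root in $I\smallsetminus J$ would be positive on
this polytope, which would then miss the center of $\fl_I$. Since $Y$ is
cuspidal, $I\subset J$. By symmetry $I=J$, and applying $\Res_I$ gives
$Y\sim Y'$.
\end{proof}

\section{Cores}\label{S:core}

Let $Z$ be a core. An orbit has a neighborhood $G\times_KD$, where $K$ is
compact, $K\to G$ has finite kernel, and $D$ is a ball in a representation
of $K$. Since the orbits have equal dimension, $K$ acts on $D$ through a
finite group. The kernel of this action embeds in $G$, because $Z$ is
effective, and after conjugation it is $H$.

The quotients $D/(K/H)$ are charts for $B$. The homomorphisms $K/H\to N$
define a principal $N$-orbibundle $E\to B$ with $Z=E\times_NG/H$. The
two-form is the pullback of a symplectic form on $B$.

Deformations of this form and local cuts preserve the equivalence class of
$Z$. The proofs are those of Lemmas~\ref{L:deform} and~\ref{L:local}. In
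the first, one uses circle orbibundles and Moser's theorem on $B$. In the
second, the circle is not tangent to the $G$-orbits where $df\ne0$, so the
cut is again a core.

Let $\theta$ be an equivariant $\fg$-valued one-form on $Z$ such that
$\theta_z(\xi_Z)$ is the projection of $\xi$ to $\fg_z^\perp$. On the
bundle $\{(z,p):p\in\fg_z^\perp\}$, the form $\omega+d\la p,\theta\ra$ is
symplectic near the zero section and has moment map $p$. The completion
$\ov Z$ is its cut by a small box $P_\ep(0)$.

\begin{lemma}\label{L:complete}
Suppose that $\xi\in\fz$ and that $\Phi^{-1}(\xi)\subset M$ is coisotropic
and isomorphic to a core $Z$. Then $M\sim\ov Z$. Moreover, equivalent cores
have birational completions.
\end{lemma}

\begin{proof}
Translate $\xi$ to $0$. By the constant rank theorem, $M$ and $\ov Z$ have
isomorphic cuts by a small box. This proves the first statement, and shows
that the class of $\ov Z$ does not depend on the choices.

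Let $Y$ be a cobordism of cores with regular values $a$ and $b$, and let
$X$ generate the circle action. Choose $\theta$ invariant under the circle,
with $\theta(X)=0$ near these two levels. Then $\ov Y$ is a cobordism with
Hamiltonian $h+\la p,\theta(X)\ra$. Its quotients at $a$ and $b$ have $Y_a$
and $Y_b$ as coisotropic zero fibers.
\end{proof}

The \textbf{central fiber} of a space is
$F(M)=(\Phi')^{-1}(0)=\Phi^{-1}(\fz)$. It is connected. A space $M$ is
cuspidal exactly when $F(M')\ne\emptyset$ for all $M'\sim M$.

\begin{lemma}\label{L:reducible}
If $Z$ is reducible, then $\ov Z$ is not cuspidal.
\end{lemma}

\begin{proof}
We may assume that there is a smooth equivariant map
$\varphi\colon Z\to G\cdot\eta$, where $\eta\in\fg'$ is nonzero and
integral. Then $z\mapsto\exp(t\varphi(z))z$ is a circle action that
commutes with $G$. If $\theta$ is invariant under it, it extends to $\ov Z$
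with Hamiltonian $f=\la p,\varphi(z)\ra$. This function vanishes on
$F(\ov Z)$.

If $f$ is not identically zero, it takes positive values, since it is
linear in $p$. Removing $\{f<c\}$ for a small regular $c>0$ gives a local
cut with empty central fiber.

If $f=0$, then $\varphi(z)\in\fg_z$ for all $z$. Choose a character of
$G_\eta$ whose differential is nonzero on $\eta$. Let $Y\to Z$ be the
pullback of the associated circle bundle over $G\cdot\eta$. It is a core
for $G\times S^1$. Its completion for this group is a cobordism $W$, and
$W_0\sim\ov Z$ by Lemma~\ref{L:complete}. The stabilizer algebra at a point
over $z$ contains $(\varphi(z),k)$ for a constant $k\ne0$. Hence
$\la\Phi',\varphi(z)\ra+kh=0$, and $F(W_a)$ is empty for $a\ne0$.
\end{proof}

\section{Resolving the central fiber}\label{S:resolve}

A space is \textbf{stable} if $F(M)$ is a nonempty coisotropic suborbifold
on which all $G'$-orbits have the same dimension. In that case $F(M)/G'$ is
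a symplectic orbifold with a Hamiltonian action of the torus $G/G'$. Regard
$\nu|_{F(M)}$ as a map to the affine hull of its image. For each regular
value $\xi$ in the image, $\Phi^{-1}(\xi)$ is a core and is coisotropic in
$M$. We call it a \textbf{core of $M$}.

We recall one step of the partial desingularization of \cite{Ki2} and
\cite[Section 4]{MS}, applied to $G'$ and carried out $G$-equivariantly.
Suppose that $F(M)\ne\emptyset$ and that $M$ is not stable. Let $d$ be the
maximum of $\dim\fg'_x$ on $F(M)$, and let $F_d$ be the set where it is
attained.

By the local normal form, $F_d$ is a closed suborbifold, and the kernel of
$\omega$ on it is tangent to the $G'$-orbits. Let $\cV$ be its symplectic
normal bundle. The algebra $\fg'_x$ fixes no nonzero vector of $\cV_x$. A
component of $F_d$ with $\cV=0$ would be open in $F(M)$, and $M$ would be
stable. So $\cV$ has positive rank everywhere.

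Choose an invariant compatible complex structure on $\cV$. The constant
rank theorem identifies a neighborhood of $F_d$ with a neighborhood of the
zero section in
\[
\{(x,p,v):x\in F_d,\ p\in\fg'\cap(\fg'_x)^\perp,\ v\in\cV_x\}.
\]
Here $\Phi'$ is the sum of $p$ and a term quadratic in $v$. Its
$\fg'_x$-component is the moment map of the representation $\cV_x$. Scalar
multiplication on $v$ is a circle action with Hamiltonian $f=|v|^2/2$.

Cut $M$ by a box that is small in the directions of $\fg'$ and too large to
have any effect in the directions of $\fz$. Then make the local cut that
removes $\{f<\ep\}$, for small $\ep$. We call this a \textbf{Kirwan step}.
It preserves the birational class by Lemmas~\ref{L:local} and~\ref{L:box}.

\begin{lemma}\label{L:step}
After a Kirwan step, $\dim\fg'_y<d$ at every point $y$ of the central
fiber. Any two choices of the circle action give isomorphic spaces,
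provided that the same sufficiently small box and the same sufficiently
small $\ep$ are used.
\end{lemma}

\begin{proof}
Only the collapsed points need to be checked. Suppose that $\xi\in\fg'$
fixes the image of $(x,p,v)\in F(M)$, where $|v|^2/2=\ep$. Then
$\xi\in\fg'_x$ and $\xi v=itv$ for some real $t$. Since
$0=\la\Phi',\xi\ra=t\ep$, we have $\xi v=0$. Such $\xi$ form a proper
subalgebra of $\fg'_x$.

Consider two Hamiltonian circle actions near $F_d$ that commute with $G$,
fix $F_d$, and act on $\cV$ by scalars for two compatible complex
structures. These structures are conjugate by an equivariant symplectic
automorphism of $\cV$ that is homotopic to the identity. By the constant
rank theorem for $G\times S^1$, it is induced by a germ $\psi$ of a
$G$-equivariant symplectomorphism that fixes $F_d$ and intertwines the two
actions.

The symplectic automorphisms of $T_xM$ that induce the identity on
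$T_xF_d$ and on $\cV_x$ form a unipotent group. Hence the derivative of
$\psi$ along $F_d$ is equivariantly homotopic to the identity. By Moser's
argument, $\psi$ is isotopic to the identity through equivariant symplectic
germs that fix $F_d$. This isotopy has invariant Hamiltonians near $F_d$.
Cutting them off extends $\psi$ to an automorphism of $M$, which identifies
the two cuts.
\end{proof}

We will apply Kirwan steps to a whole chain of cobordisms at once. For this
the chain must be in general position.

A closed equivariant two-form $(\beta,\mu)$ on $M$ determines at each point
the functional $\mu(x)|_{\fg'_x}$, which depends only on its class. This
defines a linear map $r_x\colon H^2_G(M;\R)\to(\fg'_x)^*$. Call $M$
\textbf{generic} if $r_x=0$ for all $x\in F(M)$.

Let $X$ denote the generator of the circle action on a cobordism $W$. If
$W_a$ is generic, then
\begin{equation}\label{E:trans}
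X\text{ is not tangent to the $G'$-orbit at any point of }
F(W)\cap h^{-1}(a).
\end{equation}
Indeed, suppose that $X(y)=\xi_W(y)$ with $\xi\in\fg'$. Then $\xi$ fixes
the image $x$ of $y$, and $r_x(e)(\xi)\ne0$ for the Euler class $e$ of
$h^{-1}(a)\to W_a$.

\begin{lemma}\label{L:generic}
Every space has arbitrarily small generic deformations. Two birational
generic spaces are joined by a chain of cobordisms in which all
intermediate spaces are generic.
\end{lemma}

\begin{proof}
The kernel of $r_x$ is constant on each component of each infinitesimal
orbit type stratum, so only finitely many kernels occur. If $x\in F(M^c)$,
then $r_x(c)=0$. Hence $M^c$ is generic whenever $c$ lies outside the
finitely many proper kernels.

Take any chain. By Kirwan surjectivity, we can perturb the class of each
cobordism so that both of its quotients in the chain become generic. It
remains to join two generic spaces $M^c$ and $M^{c'}$, with $c$ and $c'$
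close to the center of the ball.

Choose a basis $e_1,\dots,e_n$ of Euler classes with $e_1$ in no proper
kernel. Join each of $c$ and $c'$ to a nearby class $c''$ by moving in the
directions $e_1,\dots,e_n$ in turn. For almost all $c''$, all the new
corners avoid the proper kernels. Now apply Lemma~\ref{L:deform}.
\end{proof}

\begin{lemma}\label{L:start}
If a core $Z$ is not reducible, then $\ov Z$ is stable and generic, and $Z$
is a core of $\ov Z$.
\end{lemma}

\begin{proof}
Let $(\beta,\mu)$ be a closed equivariant two-form on $Z$. Along a slice,
$\fg_z$ is constant and acts trivially, so $\la\mu,\xi\ra$ is constant for
$\xi\in\fg_z$. Hence the projection of $\mu(z)$ to $\fg_z$ stays in one
adjoint orbit, and so does its projection to $\fg'_z$. Since $Z$ is not
reducible, both projections have zero $\fg'$-component.

Taking $\mu$ constant in $\fz$, we find that
$\fg_z=\fg'_z\oplus(\fg_z\cap\fz)$. Now $F(\ov Z)$ is obtained from
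$\{(z,p):p\in\fz\cap\fg_z^\perp\}$ by cutting with central circles. By this
splitting, it is coisotropic and its $G'$-stabilizer algebras are the
$\fg'_z$. Thus $\ov Z$ is stable, with core $Z$.

For a closed equivariant form on $\ov Z$, the projection of $\mu(x)$ to
$\fg'_x$ likewise stays in one orbit as $x$ ranges over $F(\ov Z)$. It
vanishes on $Z$, and hence on all of $F(\ov Z)$.
\end{proof}

\section{Proof of the classification of cuspidal spaces}\label{S:cusp}

\begin{proposition}\label{P:persist}
Let $Z$ be a core whose class is irreducible. Then $\ov Z$ is cuspidal. If
$Z'$ is a core with $\ov{Z'}\sim\ov Z$, then $Z'$ is equivalent to $Z$.
\end{proposition}

We first prove two lemmas about a cobordism $W$ that is stable as a
$G\times S^1$-space and for which $h$ is not constant on $F(W)$. Put
$\Psi=(\nu,h)|_{F(W)}$, regarded as a map to the affine hull of its image
$Q$. For a regular value $q\in Q$, the quotient $Z_q=\Psi^{-1}(q)/S^1$ is a
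core. If \eqref{E:trans} holds at a regular value $a$ and
$F(W_a)\ne\emptyset$, then $W_a$ is stable and its cores are among the
$Z_q$.

\begin{lemma}\label{L:lines}
All the cores $Z_q$ are equivalent.
\end{lemma}

\begin{proof}
Let $\ell$ be a line in the affine hull of $Q$ that meets $Q$ and is
transverse to $\Psi$. Suppose that its direction is $(\zeta,m)$, where
$\zeta$ is a character of $G$ and $m$ is a positive integer. Then
$\Psi^{-1}(\ell)$ is connected and coisotropic. Its null leaves are tangent
to the orbits of
\[
\widetilde G=\{(g,s)\in G\times S^1:\zeta(g)s^m=1\}.
\]
Since $\widetilde G/\Z_m=G$, the quotient $\Psi^{-1}(\ell)/\Z_m$ is a core
for $G$. With the action of $S^1/\Z_m$, it is a cobordism between the cores
$Z_q$ for regular $q\in\ell$.

Among the lines through a regular value, the transverse ones form an open
dense set. So there is a basis of directions as above that give transverse
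lines, and nearby parallel lines remain transverse. Hence the class of
$Z_q$ is constant on each component of the set of regular values. Any two
components are open, so some line as above meets both.
\end{proof}

\begin{lemma}\label{L:exit}
If $\max_Wh>\max_{F(W)}h$, then some $Z_q$ is reducible.
\end{lemma}

\begin{proof}
Let $S$ be the set where $h|_{F(W)}$ is maximal. It is a fiber of
$(\Phi',h)$, so it is connected. For $y\in S$, the vector $X(y)$ lies in
$(T_yF(W))^\omega=\fg'\cdot y$. Write $X(y)=\eta(y)_W(y)$ with
$\eta(y)\in\fg'\cap(\fg'_y)^\perp$.

Suppose that $\eta(y)=0$. Then the circle fixes $y$. It acts trivially on
$\fg'\cdot y$, and hence on the dual space $T_yW/T_yF(W)$. The Hessian of
$h$ is nonpositive on $T_yF(W)$. So all weights at $y$ are nonpositive, and
$y$ is a maximum of $h$ on $W$. This contradicts the hypothesis.

The stabilizer algebra of $y\in S$ in $\fg'\oplus\R$ is
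$\fg'_y\oplus\R(\eta(y),-1)$. These algebras have constant dimension, so
they are all conjugate by the slice theorem. Thus $\eta$ maps $S$ to a
single nonzero adjoint orbit. This map is $G$-equivariant and
$S^1$-invariant, and it extends with these properties to a neighborhood of
$S$. That neighborhood contains $\Psi^{-1}(q)$ when the $h$-coordinate of
$q$ is close to its maximum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:persist}]
Consider a chain of cobordisms $W^1,\dots,W^k$ through generic spaces
$M_0=\ov Z,M_1,\dots,M_k$, with $F(M_j)\ne\emptyset$ for $j<k$. Condition
\eqref{E:trans} holds at all the levels in the chain. We modify the chain
so that every $W^j$ becomes stable and \eqref{E:trans} continues to hold.

By \eqref{E:trans} and the local normal form, near such a level $F(W^j)$ is
the product of the level with an interval. Both this product structure and
the quotient by the circle preserve the algebras $\fg'_y$. So the minimum
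$d_0$ of $\dim\fg'_y$ is the same on all $F(W^j)$ and on all nonempty
$F(M_j)$.

Let $d$ be the maximum of $\dim\fg'_y$ over all $F(W^j)$, and suppose that
$d>d_0$. Perform a Kirwan step, with a common box and a common $\ep$, on
each $W^j$ where $d$ is attained. Cut the other $W^j$ by the box alone.

Each of the cobordisms adjacent to $M_j$ induces on it a Kirwan step along
the locus $\dim\fg'_x=d$ in $F(M_j)$, or only the cut by the box if this
locus is empty. By Lemma~\ref{L:step} the two results are isomorphic, so we
have a new chain. For small $\ep$, the nonempty central fibers remain
nonempty.

Condition \eqref{E:trans} persists. Indeed, the projection
$(x,p,v)\mapsto x$ is equivariant, and it is invariant under the circle
used for the cut. It takes the collapsed points of the central fiber at a
level $a$ to points of $F_d$ near that level. At those points $X$ is not
tangent to the $G'$-orbit.

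The inequality $\max_{W^k}h>\max_{F(W^k)}h$, if it holds, also persists. It
survives the cut by the box because $\Delta(W^k)$ is convex. It survives
the local cut for small $\ep$ because $\{f=0\}$ is nowhere dense.

After finitely many repetitions we have $d=d_0$. Each $F(W^j)$ is then a
connected suborbifold of constant rank. The ranks of their symplectic
normal bundles agree for consecutive $j$. The rank is zero for $j=1$,
because $M_0$ is stable by Lemma~\ref{L:start} and has not been changed
near $F(M_0)$. So every $W^j$ is stable. By Lemma~\ref{L:lines}, all the
cores $Z_q$ of all the $W^j$ are equivalent to $Z$.

Suppose that $\ov Z$ is not cuspidal. Emptiness of the central fiber is an
open condition, so Lemmas~\ref{L:generic} and~\ref{L:start} give a chain as
above with $F(M_k)=\emptyset$. The interval $h(F(W^k))$ then misses a value
of $h$. After reversing the circle if necessary, Lemma~\ref{L:exit} gives a
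reducible core equivalent to $Z$. This is a contradiction.

Finally, let $\ov{Z'}\sim\ov Z$. Then $\ov{Z'}$ is cuspidal, so $Z'$ is not
reducible by Lemma~\ref{L:reducible}. By Lemmas~\ref{L:generic}
and~\ref{L:start}, we may take $M_k=\ov{Z'}$. This space is stable, so it
is not changed near its central fiber. Hence $Z'$ is one of the $Z_q$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The map is well defined and injective by Lemma~\ref{L:complete} and
Proposition~\ref{P:persist}. Let $M$ be cuspidal. Kirwan steps cannot make
its central fiber empty, so by Lemma~\ref{L:step} they lead to a stable
space. Let $Z$ be a core of that space. Then $M\sim\ov Z$ by
Lemma~\ref{L:complete}. The class of $Z$ is irreducible by
Lemmas~\ref{L:complete} and~\ref{L:reducible}.
\end{proof}

\section{The associated surface}\label{S:surf}

In this section the group is $L$, and $Z=E\times_NL/H$ is a core with base
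$B$. Since $N_L(H)^0=H^0Z_L(H)^0$, the Lie algebra of $N$ is a quotient of
the centralizer of $H$ in $\fl$. If $\fc_H$ is abelian, then $N^0$ is a
torus that acts trivially on $\fc_H$.

The orbifold $\widetilde B=E/N^0$ is a $\Gamma_H$-cover of $B$. The
stabilizer $\Gamma_0\subset\Gamma_H$ of a component is the
\textbf{monodromy group}. If $\dim B=2$, the oriented $\Gamma_H$-surface
$\Sigma$ underlying $\widetilde B$ is the \textbf{associated surface}.

\begin{lemma}\label{L:invariants}
Equivalent cores have the same $\dim B$, and the same $H$ and $\Gamma_0$ up
to conjugacy. If $\dim B=2$, they have the same associated surface.
\end{lemma}

\begin{proof}
Let $Y$ be a cobordism of cores. Divide $Y$ by the finite subgroup of $S^1$
that acts trivially on its base. This does not change the quotients $Y_a$.
The circle now acts effectively on the base, so $Y$ and all $Y_a$ have the
same principal stabilizer. The cover attached to $Y_a$ is the reduced space
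of the cover attached to $Y$. Each component of the latter has connected
reduced spaces, so $\Gamma_0$ does not depend on $a$.

Suppose that the base of $Y$ has dimension four. The critical points
between two regular levels are then isolated. Across a critical level, the
gradient flow identifies the reduced bases, together with their covers,
outside finite sets. An equivariant homeomorphism of punctured surfaces
extends over the punctures.
\end{proof}

\begin{lemma}\label{L:criterion}
If $\fc_H$ is abelian, the class of $Z$ is irreducible if and only if
$\Gamma_0$ fixes no nonzero vector of $\fc_H$. If $\fc_H$ is not abelian
and $\dim B\le2$, then $Z$ is reducible.
\end{lemma}

\begin{proof}
An equivariant map from $Z$ to an orbit $O\subset[\fl,\fl]$ is the same as
an $N$-equivariant map $E\to O\cap\fc_H$. If $\fc_H$ is abelian, the target
is finite. Such a map then exists for some $O\ne\{0\}$ exactly when
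$\Gamma_0$ fixes a nonzero vector. By Lemma~\ref{L:invariants}, this
condition depends only on the class of $Z$.

If $\fc_H$ is not abelian, let $O'$ be the adjoint orbit in
$[\fc_H,\fc_H]$ through the sum of the positive coroots. Every automorphism
of this algebra preserves $O'$ and its invariant K\"ahler structure. By the
holomorphic Lefschetz formula, it has a fixed point on $O'$. The local
groups of $B$ are cyclic, so $E\times_NO'$ has sections near the orbifold
points. Since $O'$ is connected and simply connected, they extend over $B$.
\end{proof}

\begin{proposition}\label{P:surface}
Let $Z$ and $Z'$ be cores with two dimensional bases and the same $H$, with
$\fc_H$ abelian. If their associated surfaces are equivariantly
homeomorphic, preserving orientations, then $Z$ and $Z'$ are equivalent.
\end{proposition}

\begin{proof}
Choose corresponding nonempty finite sets in the two bases that contain all
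orbifold points of both. Remove small round Darboux discs about these
points. After an isotopy, the homeomorphism gives a diffeomorphism of the
complements that respects the covers and the angular coordinates on the
boundary. The complement has the homotopy type of a graph, and $N^0$ is
connected. So the isomorphism of covers lifts to one of principal
$N$-bundles. We use it to identify $Z$ and $Z'$ over the complements.

Over one of the discs, $Z$ is $L\times_KD$, where $K$ acts on $D\subset\C$
through a finite cyclic group. Rotation of $D$, at a suitable speed, gives
an invariant vector field $R$ with periodic flow that projects to the unit
angular field. In the same way $Z'$ gives a field $R'$.

Over the boundary circle, $R'-R$ is a section of the flat bundle with fiber
$\operatorname{Lie}N$, whose monodromy has finite order. It is therefore
the sum of a parallel section $\sigma$ and the derivative of a section $u$.
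Change the identification by the gauge transformation $\exp(\pm u)$,
extended over a collar. With the appropriate sign, we get $R'=R+\sigma$.

The section $\sigma$ is an element of $\operatorname{Lie}N$ fixed by $K$.
Hence $R+\sigma$ extends over $L\times_KD$ and slightly beyond. Its flow
commutes with the dilations of $D$, so it is periodic. It is Hamiltonian,
because it projects to a rotation of the disc.

Make local cuts of both $Z$ and $Z'$ along this boundary with this circle,
and do the same for the other discs. The two resulting cores are
equivariantly diffeomorphic. Their forms are pulled back from area forms
that induce the same orientation, so one is a deformation of the other.
\end{proof}

\section{Projective models}\label{S:proj}

\begin{proposition}\label{P:model}
Every datum in Theorem C is realized by an $L_I$-core $Z$ such that
$\Ind_I\ov Z$ is birational to a smooth projective $G_\C$-variety.
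\end{proposition}

\begin{proof}
Put $L=L_I$. If $\dim B=0$, let $C$ be a point and $\Lambda$ the trivial
group. If $\dim B=2$, choose a finite subgroup of $N$ that meets every
component \cite[Lemme 5.11]{BS}. Remove from $\Sigma/\Gamma_H$ a nonempty
finite set containing the branch points. The fundamental group of the
complement is free, so the monodromy of $\Sigma$ lifts to this finite
subgroup. Let $\Lambda$ be the image of the lift, and let $C$ be the
corresponding Galois branched cover. Give $C$ an invariant complex
structure and area form. In both cases $Z=(C\times L/H)/\Lambda$ is a core
with the given datum.

Embed the affine variety $L_\C/H_\C$ as a closed subvariety of a
representation of $L_\C\times\Lambda$. Take its projective closure, and
resolve the singularities equivariantly by blow-ups at infinity. The result
$X_0$ has an invariant very ample effective divisor whose complement is
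$L_\C/H_\C$. Linearize the line bundle so that the defining section is
invariant, and use an $L\times\Lambda$-invariant Fubini--Study form.

The orbit $L_\C/H_\C$ is closed in the semistable set. By the Kempf--Ness
theorem \cite{KN,Ki1}, it meets the zero fiber in a single $L$-orbit. The
stabilizer of a point of this orbit in $L\times\Lambda$ is a maximal
compact subgroup of its stabilizer in $L_\C\times\Lambda$. So the orbit is
isomorphic to $L/H$ as an $L\times\Lambda$-manifold. It is Lagrangian, and
by connectedness it is the entire zero fiber.

The projective orbifold $X_1=(C\times X_0)/\Lambda$ therefore has $Z$ as a
coisotropic zero fiber. By Lemma~\ref{L:complete}, $X_1\sim\ov Z$. For a
large central translation, $\Ind_IX_1$ is the holomorphic bundle with fiber
$X_1$ over the flag manifold $G/L$, with a K\"ahler form. It is a
projective orbifold with cyclic local groups.

We now use a theorem of Bergh \cite[Theorem 1.2]{Be}. It transforms an
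algebraic orbifold with abelian local groups into a root stack over its own
coarse space, which is smooth, along a simple normal crossing divisor. It
does so by a sequence of blow-ups in smooth centers and root constructions
along smooth divisors. The sequence is functorial, and hence
$G_\C$-equivariant. All the coarse spaces are projective in our case.

It remains to see that these two operations preserve the birational class.
Let $S$ be the center in an orbifold $X_2$. Blow up $S\times\{0\}$ in
$X_2\times\C P^1$. For a $k$th root, use weight $k$ on the normal direction
of $S$ and weight $1$ on $\C P^1$. The K\"ahler quotients near the two
extreme levels are $X_2$ and its modification. Any two equivariant K\"ahler
forms on the same complex orbifold are joined by a segment, so
Lemma~\ref{L:deform} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorems A and B, we must list the irreducible classes of $L_I$-cores
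with $\dim B\le2$. A core whose base is a point is $L_I/H$, and its
monodromy group is trivial. The data are invariants by
Lemma~\ref{L:invariants}, and they are complete by
Proposition~\ref{P:surface}. The conditions on them are those of
Lemma~\ref{L:criterion}. Existence and the last statement are
Proposition~\ref{P:model}.
\end{proof}

We also verify \eqref{E:complexity}. The complexity of $M$ is
$\frac12(\dim M/G-\dim\Delta(M))$. A regular quotient of a cobordism has
the complexity of the cobordism, and induction does not change the reduced
spaces. Near a principal orbit of $Z$, the completion is locally
$T^*(L/H)\times\R^{\dim B}$. The formula follows.

\begin{corollary}\label{C:six}
The birational classes of six dimensional Hamiltonian $\So(3)$-spaces with
finite principal stabilizer are the following.
\begin{enumerate}
\item Classes induced from the maximal torus: one for each principal
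stabilizer $\Z_n$, $n\ge1$, and each genus $g\ge0$.
\item One class for each conjugacy class of noncyclic finite subgroups $H$.
\item Classes with $H=\operatorname{O}(2)$: one for each genus $g\ge0$.
\item Classes with $H=\So(2)$: one for each $(g,k)\ne(0,0)$. Here $\Sigma$
is a connected double cover of a surface of genus $g$ with $2k$ branch
points.
\end{enumerate}
For effective actions of $\Su(2)$, only the first type occurs, with $n$
odd.
\end{corollary}

\begin{proof}
If $I=\emptyset$, then $H$ is the principal stabilizer, $\Gamma_H$ is
trivial, and $\dim B=2$. If $I=\Pi$, then $2\dim G/H+\dim B=6$ and
$H\ne G$. A finite subgroup has $\fc_H=0$ exactly when it is not cyclic.
For $H=\operatorname{O}(2)$, both $\fc_H$ and $\Gamma_H$ are trivial. For
$H=\So(2)$, the group $\Gamma_H=\Z_2$ acts on $\fc_H=\R$ by $-1$, so
$\Sigma$ must be connected. Connected double covers are classified by
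$(g,k)$. The corresponding subgroups of $\Su(2)$ all contain $-1$, which
then acts trivially.
\end{proof}

\section{Bases of higher dimension}\label{S:high}

Let $G=\So(3)$ and $T=\So(2)$.

\begin{proof}[Proof of Theorem D]
Let $A$ be the Kodaira--Thurston manifold \cite{Th}. It is the quotient of
$\R^4$ by the unit translations in $y$, $z$, $t$ and the map
$(x,y,z,t)\mapsto(x+1,y,z+y,t)$, with the form $dx\wedge dt+dy\wedge dz$.
We have $b_1(A)=3$. The involution $\sigma(x,y,z,t)=(x,-y,-z,t)$ is
symplectic. Its fixed set is a surface, and $A/\sigma$ is a sphere bundle
over a torus.

Let $G$ act diagonally on a product of two spheres of equal area. Divide
$A\times S^2\times S^2$ by the involution that acts by $\sigma$ and
exchanges the spheres. The singular set lies over the diagonal and has
normal space $\C^2/\pm1$. A small local cut by the circle $S^1/\pm1$ gives
a manifold $M$. Its reduced spaces at small nonzero values are $A/\sigma$.

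The zero fiber of $M$ is the core $Z=(A\times S^2)/\Z_2$, where $\Z_2$ acts
antipodally on the sphere. Here $H=T$ and $\widetilde B\cong Z^T\cong A$.
By Lemma~\ref{L:criterion} the class of $Z$ is irreducible, so
$M\sim\ov Z$ is cuspidal.

Suppose that $M\sim M'$, where $M'$ has an invariant K\"ahler structure.
Join $M_0=\ov Z$ to a generic deformation $M_k$ of $M'$ by a chain as in
Lemma~\ref{L:generic}. All $F(M_j)$ are nonempty. We show by induction that
the stabilizers on $F(M_j)$ have positive dimension, and that $F(M_j)^T$ is
connected with $b_1=3$.

Let $W$ be the cobordism from $M_j$ to $M_{j+1}$. As in the proof of
Proposition~\ref{P:persist}, the stabilizers on $F(W)$ and $F(M_{j+1})$
have positive dimension. So each orbit in $F(W)$ meets $F(W)^T$ in one
orbit of the Weyl group. Since $F(W)$ is connected, the Weyl group permutes
the components of $F(W)^T$ transitively, and each of them meets both
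levels.

These components are components of $W^T$, because $\Phi$ is locally
constant on $W^T$. By \eqref{E:trans}, the reduced spaces of $F(W)^T$ at
the two levels are $F(M_j)^T$ and $F(M_{j+1})^T$. So all three are
connected and have the same first Betti number.

Thus $(M')^T$ has a component with $b_1=3$. This is impossible, since that
component is a compact K\"ahler orbifold.
\end{proof}

Over a base of higher dimension, the connected part of the structure group
matters too. The simplest case is governed by the Brauer class of a conic
bundle.

\begin{proposition}
Suppose that $\So(3)$ acts freely on the nonempty zero fiber $Z$ of a
Hamiltonian manifold $M$, and let $B=Z/\So(3)$. Then $M$ is cuspidal if and
only if the integral Stiefel--Whitney class $W_3\in H^3(B;\Z)$ of the
bundle $Z\to B$ is nonzero.
\end{proposition}

\begin{proof}
The structure group of a reducible core with $H=1$ reduces to $T$, so such
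a core has $W_3=0$. We claim that the vanishing of $W_3$, in the cohomology
of the classifying space of the base orbifold, is preserved by equivalence.

Let $B_Y$ be the base of a cobordism, normalized as in
Lemma~\ref{L:invariants}. The class $W_3\in H^3_{S^1}(B_Y;\Z)$ is torsion.
Remove the unstable Morse strata of $(h-a)^2$ from $B_Y$ one at a time.
They have complex normal bundles, so each relative group in degree three is
zero or a first cohomology group. It is thus torsion free. It injects
rationally into the absolute group \cite{Ki1}, and hence injects
integrally. So each restriction in degree three has torsion free kernel,
and $W_3$ vanishes on $B_Y$ exactly when it vanishes at the level $a$. This
proves the claim. By Theorem B, $M$ is cuspidal if $W_3\ne0$.

If $W_3=0$, then $Z/T=\mathbb P(V)$ for a complex bundle $V$ of rank two.
Deform the form on $B$ so that its class is rational. By Auroux \cite{Au},
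the tensor product of $V$ with a suitable line bundle has a transverse,
approximately holomorphic section with symplectic zero set $S$. After a
homotopy, the section is complex linear on the fibers of a tubular
neighborhood of $S$, over which we identify the bundles with their
pullbacks from $S$. The line that the section spans is then invariant under
rotation of these fibers. It descends to the local cut that blows up $S$,
so this cut of $Z$ is reducible.
\end{proof}

\end{document}
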